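\documentclass[12pt]{article}
\usepackage[margin=2.25cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar t}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Exact bounds for judicious partitions of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $k\ge2$. Lin and Zeng showed that a $3$-uniform hypergraph with $m$ edges
has a $k$-partition with at most $m/k^3+O_k(m^{2/3})$ edges in each part. For
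large $m$ we replace this error term by $-\frac{k^2-1}{6k^3}\mu$, where
$\mu^3-\mu=6m$. Complete hypergraphs attain the new bound. For $r$-uniform
hypergraphs we obtain the bound $m/k^r$ when $r=4$ and $m$ is large, and when
$r\ge25$ and $m$ is arbitrary. This proves a conjecture of Bollob\'as and
Scott for these values of $r$.
\end{abstract}

\section{Introduction}
The Max-Cut problem seeks a bipartition of a graph with few edges inside the
parts in total. Edwards \cite{Ed} gave the extremal bound, which is attained by
complete graphs of odd order. In a \emph{judicious} partition, every single
part has to be sparse. For an $r$-uniform hypergraph (or $r$-graph) $H$, let
\[
 g_k(H)=\min_{V(H)=V_1\cup\dots\cup V_k}\ \max_i e(V_i),
\]
where $e(S)$ counts the edges inside $S$. Bollob\'as and Scott \cite{BS99}
proved that graphs with $m$ edges satisfy
$g_k\le\frac m{k^2}+\frac{k-1}{2k^2}(\sqrt{2m+1/4}-1/2)$, with equality for
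$K_{ks+1}$. For hypergraphs they proposed the following.

\begin{conjecture}[Bollob\'as and Scott \cite{BS97}]\label{conj}
For fixed $r\ge3$ and $k\ge2$, an $r$-graph $H$ with $m$ edges has
$g_k(H)\le m/k^r+o(m)$.
\end{conjecture}

They also conjectured that $g_2(H)\le m/2^r$, perhaps with finitely many
exceptions such as the Fano plane (see \cite{Sc,YZ}). They proved
Conjecture~\ref{conj} for $r=3$ with error $O_k(m^{6/7})$. The error was
recently reduced to the order suggested by Scott \cite{Sc}, and was then made
negative for two parts.

\begin{theorem}[Lin and Zeng \cite{LZ}]\label{thm:LZ}
A $3$-graph $H$ with $m$ edges has $g_k(H)\le m/k^3+O_k(m^{2/3})$.
\end{theorem}

\begin{theorem}[Yang and Zeng \cite{YZ}]\label{thm:YZ}
A $3$-graph $H$ with $m$ edges has
$g_2(H)\le m/8-(\sqrt[3]6/16-o(1))m^{1/3}$.
\end{theorem}

For $r\ge4$, Hou, Wu and Yan \cite{HWY} obtained a bound with a larger leading
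term. Spink and Tiba \cite{ST} report that a claimed proof of the case $r=4$
rests on an incorrect lemma. To our knowledge, Conjecture~\ref{conj} has been
open for every $r\ge4$.

Our first result sharpens Theorems~\ref{thm:LZ} and~\ref{thm:YZ} to an exact
bound for every $k$. Put $\psi(x)=(x^3-x)/6$, and define $\mu=\mu(m)\ge1$ by
$\psi(\mu)=m$, so that $\mu>(6m)^{1/3}$.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there is $m_0$ such that every $3$-graph $H$ with $m\ge m_0$
edges satisfies
\[
 g_k(H)\le\psi(\mu/k)=\frac m{k^3}-\frac{k^2-1}{6k^3}\,\mu .
\]
Equality holds for the complete $3$-graph on $ks+1$ vertices.
\end{theorem}

Our second result concerns larger uniformities.

\begin{theorem}\label{thm:main2}
Let $k\ge2$ and let $H$ be an $r$-graph with $m$ edges. Then
$g_k(H)\le m/k^r$ in each of the following cases:
\begin{enumerate}
\item $r=4$ and $m$ is sufficiently large in terms of $k$;
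\item $r\ge25$;
\item $r\ge4$ and $H$ has maximum degree at most $\eps m$, for a suitable
$\eps=\eps(r,k)>0$.
\end{enumerate}
\end{theorem}

Thus Conjecture~\ref{conj} holds for all $k$ when $r=4$ or $r\ge25$. We do not
settle it for $5\le r\le24$.

Both theorems come from bipartitions with prescribed proportions.
Section~\ref{sec:large} separates the vertices of high degree, as in
\cite{BS97,LZ}. The convexity used in \cite{LZ} fails for $r=4$, and we average
over a stopped random ordering instead. Yang and Zeng \cite{YZ} used such
orderings for $r=3$ and $k=2$. Several ingredients of Section~\ref{sec:small}
also appear there in that case: the quadratic form $Q$, its control by Doob's
inequality, the reduction to nearly regular hypergraphs, and the exchange of
pairs of vertices. Section~\ref{sec:r} combines a random ordering with one
recoloring step, in the spirit of work on property B \cite{RS,Pl,CK}.

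\section{Preliminaries}
Let $H$ be a simple $r$-graph on $V$ with $m\ge1$ edges. Write $d_K$ for the
number of edges containing $K$, so that $d_v$ is a degree and $d_{uv}$ a
codegree. Put $\Delta=\max_vd_v$, $\vol(S)=\sum_{v\in S}d_v$ and
$\bar S=V\setminus S$.

We fix $p\in(0,1)$ and write $q=1-p$ and $\bt=1-t$. Positive constants $c,C$ and
implied constants may depend on $r$ and $p$. A \emph{$t$-random} set contains
each element independently with probability $t$. A \emph{random ordering} gives
the vertices independent uniform times $t_v\in[0,1]$, and then
$U_t=\{v:t_v\le t\}$. Asymptotic notation refers to sequences of hypergraphs
with $m\to\infty$. The symbols $O_\PP$ and $o_\PP$ denote bounds in probability.
A \emph{polynomial} of a set is a polynomial in its indicator variables.

We use hypercontractivity on the cube \cite[Chapters 9 and 10]{OD} and on the
slice \cite{LY,Fi}.

\begin{lemma}\label{lem:hyp}
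Let $P$ be a polynomial of degree at most $r$ of a $p$-random set, or of a
uniform $s$-subset of an $n$-set with $s=(p+o(1))n$. Then
$\E P^4\le C(\E P^2)^2$. Consequently $\PP(P\le\E P-c\sqrt{\Var P})\ge c$.
\end{lemma}

For the second assertion, H\"older's inequality gives
$\E|P-\E P|\ge c\sqrt{\Var P}$. Now apply the Paley--Zygmund inequality to the
negative part of $P-\E P$.

\begin{lemma}\label{lem:slice}
Let $n$ be large, let $|s-pn|\le\sqrt n$, and let $S,S'$ be independent uniform
$s$-subsets of an $n$-set.
\begin{enumerate}
\item If $P$ has degree at most $8$ and is nonnegative on all sets, then
$\E P(S)$ is at most $C$ times the mean of $P$ on a $p$-random set.
\item If $P(S)=\sum_{T\in\binom S3}f_T$ and $\bar f$ is the average of $f$ over
all triples, then $\Var P(S)\ge c\sum_T(f_T-\bar f)^2$.
\item List $S\setminus S'$ and $S'\setminus S$ in independent random orders as
$u_1,\dots,u_l$ and $v_1,\dots,v_l$. Put $S_0=S$ and $S_i=S_{i-1}-u_i+v_i$. If
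$P$ has degree at most $3$, then $\E\max_i|P(S_i)-P(S)|^2\le C\Var P(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
(i) The mean of $P$ over $j$-sets is a nonnegative polynomial in $j$ of degree
at most $8$. On the integers with $|j-pn|\le\sqrt n$, its maximum is at most $C$
times its average, by equivalence of norms on such polynomials. Each of these
$j$ has binomial probability at least $c/\sqrt n$.

(ii) We may assume $\bar f=0$. By Vandermonde's identity, the number of
$s$-sets containing $T\cup T'$ is $\sum_j\binom{|T\cap T'|}j\binom{n-6}{n-s-j}$.
Hence
\[
 \Var P(S)=\binom ns^{-1}\sum_{j=0}^3\binom{n-6}{n-s-j}
 \sum_{|J|=j}\Bigl(\sum_{T\supseteq J}f_T\Bigr)^2 .
\]
The term $j=3$ equals $(p^3q^3+o(1))\sum_Tf_T^2$.

(iii) Condition on $S\cap S'$ and the sequence of unordered pairs
$\{u_i,v_i\}$. Their orientations are independent uniform signs, $P(S)$ is a
cubic polynomial in these signs, and step $i$ flips the $i$th sign. Let $I_i$ be
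the sum of the squared coefficients of the monomials containing this sign.
Lemma~\ref{lem:hyp} gives $\E|P(S_j)-P(S_i)|^4\le C(I_{i+1}+\dots+I_j)^2$ for
$i<j$. M\'oricz's maximal inequality \cite{Mo} states that such bounds imply
$\E\max_i|P(S_i)-P(S_0)|^4\le C'(\sum_iI_i)^2$. Finally, $\sum_iI_i$ is at most
three times the conditional variance. Take square roots and average.
\end{proof}

\section{Hypergraphs with large maximum degree}\label{sec:large}
In this section $r\in\{3,4\}$. We show that a vertex of linear degree gives a
linear saving in both parts.

\subsection{Choosing the weights}
Define
\[
 \omega_1(t)=\frac{\bt^r-q^r}{p^r\bt^r-q^rt^r},\qquad
 \omega_2(t)=\frac{p^r-t^r}{p^r\bt^r-q^rt^r}.
\]
After the factor $p-t$ is cancelled, these functions are smooth and positive on
$[0,1]$. They satisfy
\begin{equation}\label{eq:omega}
 \omega_1p^r+\omega_2q^r=1=\omega_1t^r+\omega_2\bt^r .
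\end{equation}
Put $h=\omega_1t^r$, $y_1=\omega_1p^r/t$ and $y_2=\omega_2q^r/\bt$.

\begin{lemma}\label{lem:weights}
There are continuous functions $x_1,x_2:(0,1)\to[0,1]$ such that
\begin{enumerate}
\item $x_1y_1\ge r(1-x_2)y_2$ and $x_2y_2\ge r(1-x_1)y_1$;
\item $\vartheta:=h'-(r-1)\max\{x_1h/t,\ x_2(1-h)/\bt\}$ is nonnegative, and
$\vartheta(p)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
Let $\alpha=t/p$, $\beta=\bt/q$ and $u=(\beta/\alpha)^r$. Since
$p(1-\alpha)=q(\beta-1)$, we have
\[
 \varphi:=\frac{y_1}{y_2}=\frac{\beta+\dots+\beta^r}{\alpha+\dots+\alpha^r}.
\]
Take $(x_1,x_2)=\frac r{r^2-1}(r-1/\varphi,\ r-\varphi)$ if
$1/r\le\varphi\le r$. Take $(1,0)$ if $\varphi>r$, and $(0,1)$ if $\varphi<1/r$.
Then (i) holds. Differentiating $h\alpha^{-r}+(1-h)\beta^{-r}=1$ gives
\begin{equation}\label{eq:h}
 \frac{th'}h=r\,\frac{1-1/\varphi}{1-1/u},\qquad
 \frac{\bt h'}{1-h}=r\,\frac{\varphi-1}{u-1}.
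\end{equation}
Both expressions tend to $(r+1)/2$ as $t\to p$, and $h(p)=p$. So
$\vartheta(p)=\frac{r+1}2-\frac{r(r-1)}{r+1}$, which is positive for $r\le4$.

By symmetry it remains to treat $t<p$, where $\alpha<1<\beta$. If $\varphi>r$,
then $th'/h>r-1$ and $x_2=0$, as required. Otherwise, by \eqref{eq:h}, each of
the two inequalities contained in $\vartheta\ge0$ is equivalent to
\[
 \varphi\ge\frac{ru+1}{u+r}.
\]
We prove this for all $0<\alpha\le1\le\beta$. As a function of $\log\beta$, the
logarithm of the left side has derivative at least $(r+1)/2$. That of the right
side has derivative $\frac{r(r^2-1)u}{(ru+1)(u+r)}\le\frac{r(r-1)}{r+1}$. So we
may take $\beta=1$, and we need
$r(1+r\alpha^r)-(r+\alpha^r)(\alpha+\dots+\alpha^r)\ge0$. This polynomial is
$1-\alpha$ times
\begin{align*}
 &3(1-\alpha^2)+3\alpha^3+2\alpha^4+\alpha^5&&\text{if }r=3,\\
 &2(1-\alpha^2)^2+2(1-2\alpha^3)^2+\alpha^4(1-\alpha)(2+5\alpha-\alpha^2)
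 &&\text{if }r=4.
\end{align*}
Both are nonnegative on $[0,1]$.
\end{proof}

\subsection{Partitioning the vertices of high degree}

\begin{theorem}\label{thm:large}
Let $r\in\{3,4\}$ and $\eps>0$. There is $\gamma>0$ such that, if $m$ is large
and $\Delta\ge\eps m$, then some $S\subseteq V$ has $e(S)\le(1-\gamma)p^rm$ and
$e(\bar S)\le(1-\gamma)q^rm$.
\end{theorem}

\begin{proof}[\bf Proof.]
Let $A=\{v:d_v\ge m^{5/6}\}$. Only $O(m^{2/3})$ edges lie inside $A$. Let $E_0$
be the set of the other edges. For $S\subseteq A$ and $t\in[0,1]$, put
\[
 F(S,t)=\frac1{|E_0|}\sum_{e\in E_0:\ e\cap A\subseteq S}t^{|e\setminus A|}.
\]
Let $T_1=(1-2\gamma)p^r$ and $T_2=(1-2\gamma)q^r$. It suffices to find $S,t$ with
$F(S,t)\le T_1$ and $F(A\setminus S,\bt)\le T_2$. Indeed, add a $t$-random
subset of $V\setminus A$ to $S$. Both edge counts have variance at most
$\sum_{v\notin A}d_v^2=o(m^2)$, so Chebyshev's inequality applies.

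Suppose that there is no such pair. Order $A$ randomly, and let
$\tau=\inf\{t:F(U_t,t)>T_1\}\in(0,1)$. Put
\[
 L=\{v\in A:t_v<\tau\},\quad L^+=U_\tau,\quad
 R=A\setminus L^+,\quad R^+=A\setminus L .
\]
With all functions evaluated at $t=\tau$, define
\[
 \Xi=\omega_1\bigl(x_1F(L^+,t)+(1-x_1)F(L,t)\bigr)
    +\omega_2\bigl(x_2F(R^+,\bt)+(1-x_2)F(R,\bt)\bigr).
\]

\begin{claim}\label{clm:lower}
$\Xi\ge1-2\gamma$.
\end{claim}
\begin{proof}
We have $F(L,t)\le T_1\le F(L^+,t)$. Choose $a\ge0$ with $F(L^+,t-a)=T_1$, and
the largest $b\in[0,\bt]$ with $F(L,t+b)\le T_1$. By our assumption,
$F(R,\bt+a)>T_2$ and $F(R^+,\bt-b)>T_2$. In particular $b<\bt$, so
$F(L,t+b)=T_1$. All exponents in $F$ lie between $1$ and $r$. Hence
\begin{align*}
 F(L^+,t)&\ge T_1(1+a/t),& F(L,t)&\ge T_1(1-rb/t),\\
 F(R^+,\bt)&\ge T_2(1+b/\bt),& F(R,\bt)&\ge T_2(1-ra/\bt).
\end{align*}
Substitute these bounds in $\Xi$. The constant term is $1-2\gamma$ by
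\eqref{eq:omega}. The coefficients of $a$ and $b$ are nonnegative by
Lemma~\ref{lem:weights}(i).
\end{proof}

We now compute $\E\Xi$ edge by edge. Fix $e\in E_0$ and put $K=e\cap A$, so that
$|K|\le r-1$. For $I\subseteq K$, let $\tau_I$ be the infimum of the times $t$
with $F(I\cup(U_t\setminus K),t)>T_1$, or $1$ if there is none. Put
$\chi_I(t)=\PP(\tau_I<t)$. This increases with $I$.

We have $K\subseteq L$ exactly when $t_v<\tau_K$ for all $v\in K$, and then
$\tau=\tau_K$. Likewise, $K\subseteq R$ exactly when $t_v>\tau_\varnothing$ for
all $v\in K$, and then $\tau=\tau_\varnothing$. On these events, $e$ contributes
\[
 \E h(\tau_K)+\E\bigl(1-h(\tau_\varnothing)\bigr)
 =1-\int_0^1h'(\chi_K-\chi_\varnothing)\,dt
\]
to $|E_0|\,\E\Xi$. Any other contribution has $\tau=t_v$ for some $v\in K$.
Conditioning on $t_v$ shows that these contributions add up to
\[
 \sum_{v\in K}\int_0^1\Bigl(\frac{x_1h}t(\chi_K-\chi_{K-v})
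 +\frac{x_2(1-h)}{\bt}(\chi_{\{v\}}-\chi_\varnothing)\Bigr)dt .
\]
If $|K|\ge2$, then $\sum_v\chi_{\{v\}}\le\sum_v\chi_{K-v}$. Since $r-1\ge2$, in
all cases
\[
 \sum_{v\in K}(\chi_K-\chi_{K-v}+\chi_{\{v\}}-\chi_\varnothing)
 \le(r-1)(\chi_K-\chi_\varnothing).
\]
Therefore $\E\Xi\le1-\int_0^1\vartheta\kappa\,dt$, where $\kappa\ge0$ is the
average of $\chi_K-\chi_\varnothing$ over $e\in E_0$.

Write $F_t=F(U_t,t)$, so that $\E F_t=t^r$. Since
$\chi_\varnothing(t)\le\PP(F_t>T_1)$, for almost every $t$ we have
\[
 t^r\kappa(t)\ge\E\bigl[(F_t-t^r)\one_{F_t>T_1}\bigr]
 \ge\tfrac12\E|F_t-t^r|-|t^r-T_1| .
\]
A vertex $v$ of maximum degree lies in $A$, and
$\E|F_t-t^r|\ge\E[F_t(\one_{v\in U_t}-t)]\ge\bt\,t^r\eps/2$. Thus, for small
$\gamma$, both $\kappa$ and $\vartheta$ are bounded away from zero on a fixed
interval around $p$. Hence $\E\Xi\le1-c'$ with $c'>0$ independent of $\gamma$.
This contradicts Claim~\ref{clm:lower} when $2\gamma<c'$.
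\end{proof}

\section{Hypergraphs with small maximum degree}\label{sec:small}
In this section $r\ge3$, and $H$ runs through a sequence with $\Delta=o(m)$. For
$\xi\in\mathbb R^V$, put
\[
 Z_j=\sum_{|K|=j}d_K\prod_{v\in K}\xi_v,\qquad \ell=Z_1,\qquad
 X=\sum_{j=1}^rp^{1-j}Z_j,\qquad Y=\sum_{j=1}^r(-1)^jq^{1-j}Z_j .
\]
We evaluate these at a set $S$ by taking $\xi=\one_S-p\one$. Then
\[
 e(S)=p^rm+p^{r-1}X,\qquad e(\bar S)=q^rm+q^{r-1}Y .
\]
Let $D=\sum_vd_v^2/(rm)$ and $a_{uv}=d_{uv}-(r-1)d_ud_v/(rm)$. The form
\[
 Q=Z_2-\frac{r-1}{2rm}\ell^2
  =\sum_{u<v}a_{uv}\xi_u\xi_v-\frac{r-1}{2rm}\sum_vd_v^2\xi_v^2
\]
satisfies $Q(\xi+\lambda\one)=Q(\xi)$ for all $\lambda$. Moreover,
\begin{equation}\label{eq:sum}
 X+Y=\frac{(r-1)\ell^2}{2rpqm}+\Lambda,\qquad\text{where}\quad
 \Lambda=\frac Q{pq}+\sum_{j\ge3}\bigl(p^{1-j}+(-1)^jq^{1-j}\bigr)Z_j .
\end{equation}
On a $p$-random set, $\E\Lambda=-(r-1)D/2$. Put $\sigma^2=\Var\Lambda$. By
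orthogonality, $\Var Q$ and $\sum a_{uv}^2$ are $O(\sigma^2)$. Since
$\sum_{|K|=j}d_K^2=\sum_{e,f}\binom{|e\cap f|}j$, we get
\begin{equation}\label{eq:norm}
 \sum_{|K|=j}d_K^2=O\Bigl(\sum d_{uv}^2\Bigr)=O\bigl((D+\sigma)^2\bigr)
 \qquad(2\le j\le r).
\end{equation}
In particular $\sqrt m=O(D+\sigma)$. Also $D\le\Delta$ and
$\sigma^2=O(D^2+\sum d_{uv}^2)=O(\Delta m)$, so $D+\sigma=o(m)$.

\subsection{Balancing a random bipartition}

\begin{lemma}\label{lem:balance}
There is $c_0=c_0(r,p)>0$ with the following property. If
$W=\{v:d_v\le\theta\}$ has $\vol(W)=\Omega(m)$, then some set satisfies
\[
 X+Y\le-\frac{r-1}2D-c_0\sigma+o(D+\sigma),\qquad
 |X-Y|\le\theta+o(D+\sigma).
\]
The hypothesis holds for $\theta=(1+\eta)D$ with any fixed $\eta>0$.
\end{lemma}

\begin{proof}[\bf Proof.]
The last assertion is Markov's inequality. Define $w$ by $mw^2=D+\sigma$, and
choose $\eps\to0$ with $w=o(\eps)$. Order $V$ randomly. For
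$\alpha,\beta\in[p-\eps,p+\eps]$, let $\pi_v=\beta$ on $W$ and $\pi_v=\alpha$
elsewhere. Put $S=\{v:t_v\le\pi_v\}$ and $\zeta=\one_S-\pi$. Let $\zeta^0$ be the
value of $\zeta$ at $\alpha=\beta=p$.

Let $P$ be a homogeneous multilinear polynomial of degree at most $r$, and let
$\|P\|$ be the Euclidean norm of its coefficients. Then
\begin{equation}\label{eq:doob}
 P(\zeta^0)=O_\PP(\|P\|),\qquad
 \sup_{\alpha,\beta}|P(\zeta)-P(\zeta^0)|=O_\PP(\sqrt\eps\,\|P\|).
\end{equation}
To see this, we may assume that all monomials have equally many variables from
$W$. The value of $P$ at $(\zeta_v/(1-\pi_v))_v$ is a martingale in each of
$\alpha$ and $\beta$, with independent filtrations. Its increment from the lowest
to the highest corner of the square has second moment $O(\eps\|P\|^2)$. Applying
Doob's inequality in each parameter gives \eqref{eq:doob}.

The sum $\sum_vd_v^2\zeta_v^2/m$ varies by $O_\PP(\eps D)$ over the square.
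Hence, uniformly, $Q(\zeta)$ and $Z_j(\zeta)$ for $j\ge3$ are within
$o_\PP(mw^2)$ of their values at $\zeta^0$. These values are $O_\PP(mw^2)$.

Now let $\lambda=-\ell(\zeta^0)/(rm)=O_\PP(w)$. Take $\alpha=p+\lambda$ and
$\beta=\alpha+\nu$, where $|\nu|\le\eps^{1/4}w$. With probability $1-o(1)$, all
these points lie in the square. The set $S$ corresponds to
$\xi=\zeta+\lambda\one+\nu\one_W$, and
\begin{equation}\label{eq:ell}
 \ell(\xi)=\nu\vol(W)+O_\PP(\sqrt\eps\,mw)=o_\PP(mw).
\end{equation}
Next, $Q(\xi)=Q(\zeta+\nu\one_W)=Q(\zeta)+\nu P(\zeta)+O(\nu^2m)$, where $P$ is
linear with coefficients $O(d_v)$. So $Q(\xi)-Q(\zeta)=o_\PP(mw^2)$.

For $j\ge3$, the difference $Z_j(\xi)-Z_j(\zeta)$ is a sum of boundedly many
terms $\lambda^a\nu^bP(\zeta)$. Here $P$ has degree $i=j-a-b<j$ and coefficients
$O(d_K)$. Its norm is $O(m)$ for $i=0$, $O(mw)$ for $i=1$, and $O(mw^2)$ for
$i\ge2$, by \eqref{eq:norm}. So the difference is $O_\PP(mw^3)$.

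Thus, uniformly in $\nu$,
\[
 X+Y=\Lambda(\zeta^0)+o_\PP(mw^2),\qquad X-Y=2\ell(\xi)+R+o_\PP(mw^2),
\]
where $R=O_\PP(mw^2)$ does not depend on $\nu$. By Lemma~\ref{lem:hyp},
$\Lambda(\zeta^0)\le\E\Lambda-c_0\sigma$ with probability at least $c_0$. By
\eqref{eq:ell}, with probability $1-o(1)$ the quantity $2\ell(\xi)+R$ changes
sign as $\nu$ runs through its range. The vertices of $W$ enter $S$ one at a
time, so its jumps are at most $2\theta$. Hence its absolute value is at most
$\theta$ for some $\nu$.
\end{proof}

\begin{corollary}\label{cor:small}
For $r\ge4$ there is $\eps=\eps(r,p)>0$ such that every $r$-graph with
$\Delta\le\eps m$ has a set $S$ with $e(S)\le p^rm$ and $e(\bar S)\le q^rm$.
\end{corollary}

\begin{proof}[\bf Proof.]
Otherwise there is a sequence of counterexamples with $\Delta=o(m)$.
Lemma~\ref{lem:balance} with $\theta=5D/4$ gives
$2\max\{X,Y\}\le-D/4-c_0\sigma+o(D+\sigma)<0$, a contradiction.
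\end{proof}

\subsection{Partitioning nearly regular 3-graphs}
For the rest of this section $r=3$. Call $S$ \emph{judicious} if
$e(S)\le\psi(p\mu)$ and $e(\bar S)\le\psi(q\mu)$. Since $\mu/6=m/(\mu^2-1)$, this
means that
\begin{equation}\label{eq:target}
 X\le-\frac{1-p^2}p\cdot\frac m{\mu^2-1},\qquad
 Y\le-\frac{1-q^2}q\cdot\frac m{\mu^2-1}.
\end{equation}
Both right sides are $O(m^{1/3})$. Call $S$ \emph{good} if in addition
$X+Y\le-4D/5$.

\begin{lemma}\label{lem:regular}
If no member of the sequence has a good set, then
\begin{equation}\label{eq:regular}
 \sigma=o(D),\qquad\sqrt m=O(D),\qquad\sum_vd_v|d_v-D|=o(mD).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof.]
Fix $\eta>0$, and recall that $m^{1/3}=o(D+\sigma)$. If $\sigma\ge\eta D$ along a
subsequence, then Lemma~\ref{lem:balance} with $\theta=(1+c_0\eta/2)D$ gives a
good set. This proves the first two assertions. The vertices of degree at most
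$(1-\eta)D$ have volume $o(m)$, since otherwise $\theta=(1-\eta)D$ gives a good
set. Hence $\sum d_v(D-d_v)_+=o(mD)$. As $\sum d_v(d_v-D)=0$, the last assertion
follows.
\end{proof}

\begin{lemma}\label{lem:core}
If all degrees are at least $\eta D$ for a fixed $\eta\in(0,1]$, then $H$ has a
good set for large $m$.
\end{lemma}

\begin{proof}[\bf Proof.]
Otherwise, pass to a subsequence without good sets, so that \eqref{eq:regular}
holds. Put
\[
 B=\{v:d_v>(1+\eta/2)D\},\quad W=V\setminus B,\quad n=|W|,\quad
 D_B=\frac1{3m}\sum_{v\in B}d_v^2 .
\]
By \eqref{eq:regular}, $\vol(B)=o(m)$, $D_B=o(D)$ and $\sum_v|d_v-D|=o(m)$. Hence
$n\sim|V|\sim3m/D$. As $m\le\binom{|V|}3$, we get $D=O(m^{2/3})$. So
$w=\sqrt{D/m}$ satisfies $wD=O(\sqrt m)$.

We first place the vertices of $B$ and fix the number of vertices taken from $W$.

\begin{claim}\label{clm:slice}
There are $S_B\subseteq B$ and an integer $s=pn+o(\sqrt n)$ such that the union
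$S$ of $S_B$ and a uniform $s$-subset of $W$ has the following properties.
\begin{enumerate}
\item $\E X,\E Y\le o(\sqrt m)$. If $B=\varnothing$, then $\E X$ and $\E Y$
satisfy \eqref{eq:target} with $n-1$ in place of $\mu$.
\item $\E\ell^2=o(mD)$, $\E(Q+pqD)^2+\E(\Lambda+D)^2=o(D^2)$, and
$\sum_{v\in W}\E(\partial_vZ_3)^4=o(D^4)$.
\end{enumerate}
\end{claim}

\begin{proof}
For $t=p+\lambda$, let $s=\lfloor1+t(n-1)\rfloor$. Then also
$n-s\le1+\bt(n-1)$. A given set of one, two or three vertices of $W$ lies in $S$
with probability at most
\begin{equation}\label{eq:prob}
 t+\frac{\bt}n,\qquad t^2+\frac{t\bt}n,\qquad t^3-\frac{t(1-t^2)}{(n-1)^2-1},
\end{equation}
respectively. The same holds for $\bar S$, with $t$ and $\bt$ interchanged. If
$B=\varnothing$, then $\lambda=0$ gives (i).

Otherwise let $S_B$ be $p$-random. Let $\xi_B$ equal $\one_{S_B}-p\one$ on $B$
and zero on $W$, and put $\xi=\xi_B+\lambda\one_W$. We let $\lambda$ range over
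the interval
\[
 |\lambda+\ell(\xi_B)/\vol(W)|\le D/m .
\]
Then $\ell(\xi)$ runs between $\pm(3+o(1))D$, and
$|\lambda|=O_\PP(\sqrt{D_B/m})+O(w^2)=o_\PP(w)$. Since $|B|\le3mD_B/D^2$, we also
have $|\lambda|\sqrt{|B|}=O_\PP(D_B/D+w)=o_\PP(1)$. Orthogonality and
Cauchy--Schwarz now give, uniformly in $\lambda$,
\begin{align*}
 Q(\xi)=Q(\xi_B-\lambda\one_B)
 &=Q(\xi_B)+O_\PP\bigl(\sigma|\lambda|\sqrt{|B|}+\sigma\lambda^2|B|
   +|\lambda|D_B\bigr)\\
 &=Q(\xi_B)+o_\PP(D_B+\sqrt m),\\
 Z_3(\xi)&=O_\PP\bigl(\sqrt{\vol(B)}+|\lambda|D+\lambda^2\sqrt{mD}
   +|\lambda|^3m\bigr)=o_\PP(\sqrt m).
\end{align*}
Moreover, $\ell(\xi)^2/m=O(m^{1/3})$ and $Q(\xi_B)=O_\PP(\sigma+D_B)=o_\PP(D)$.

Let $n_i$ count the edges with exactly $i$ vertices in $W$ and all others in
$S_B$. Define $\bar n_i$ in the same way for $B\setminus S_B$. Put
\[
 C_1=\frac{q(n_1+pn_2)}{p^2n},\qquad C_2=\frac{p(\bar n_1+q\bar n_2)}{q^2n}.
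\]
By the definition of $B$, we have $\vol(B)/n\le(1+o(1))D_B/(1+\eta/2)$. So
$C_1,C_2=O(D_B)$, and $\E(C_1+C_2)\le\vol(B)/n\le(1-\eta/4)D_B$. By
\eqref{eq:prob}, the means of $X$ and $Y$ given $S_B$ are at most
$X(\xi)+C_1+o_\PP(D_B)$ and $Y(\xi)+C_2+o_\PP(D_B)$.

The difference $X(\xi)+C_1-Y(\xi)-C_2$ equals $2\ell(\xi)+o_\PP(D)$. With
probability $1-o(1)$, we can therefore choose $\lambda$ to make it zero. By
\eqref{eq:sum}, the corresponding sum equals $\Gamma+o_\PP(D_B+\sqrt m)$, where
\[
 \Gamma=Q(\xi_B)/(pq)+C_1+C_2 .
\]
This is a quadratic polynomial of $S_B$ with mean at most $-\eta D_B/4$. By
Lemma~\ref{lem:hyp}, it is at most its mean with probability at least $c$. So (i)
holds with probability at least $c-o(1)$.

In both cases $s=pn+o_\PP(\sqrt n)$, and we show that (ii) holds with
probability $1-o(1)$. Its first bound follows from Lemma~\ref{lem:slice}(i) and
\[
 \ell=\ell(\xi_B)+D(s-pn)+\sum_{v\in W}(d_v-D)(\one_{v\in S}-p),
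 \qquad\sum_{v\in W}(d_v-D)^2=o(mD).
\]
On a $p$-random subset of $V$, the other two quantities are $O(\sigma^2)=o(D^2)$
and $O(\sum d_v^2)=O(D^3)$. Apply Markov's inequality to their conditional means
given $S_B$, and then Lemma~\ref{lem:slice}(i).
\end{proof}

By \eqref{eq:sum} and the claim, $\E X+\E Y=-D+o(D)$. By symmetry we may assume
that $\E X\ge-D/2-o(D)$.

\begin{claim}\label{clm:dev}
For fixed $c>0$ and large $m$, the inequality $X\le\E X-c\sqrt{\Var X}$ implies
the first inequality in \eqref{eq:target}.
\end{claim}

\begin{proof}
We may assume that $m/\binom n3$ converges. Suppose that the limit is less than
$1$. Up to a constant, $e(S)$ is a sum of weights $f_T$ over the triples of
$S\cap W$. Indeed, an edge with $i\in\{1,2,3\}$ vertices in $W$ and the rest in
$S_B$ gives weight $\binom{s-i}{3-i}^{-1}$ to every triple containing those $i$
vertices. Then $\sum f_T=(1+o(1))m$, and $f_T\ge1$ for $(1-o(1))m$ triples.
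Lemma~\ref{lem:slice}(ii) gives $\Var X=\Omega(m)$, which suffices because
$\E X\le o(\sqrt m)$.

If the limit is $1$, then $D\sim\binom{|V|-1}2\ge\Delta$, so $B=\varnothing$. Put
$M=\binom n3-m=\psi(n-1)-\psi(\mu)$. Lemma~\ref{lem:slice}(ii) gives
$\Var X=\Omega(M)$. By Claim~\ref{clm:slice}(i), $\E X$ exceeds the required
bound by at most $O(n-1-\mu)=O(M/n^2)=O(\sqrt{M/n})$. This again suffices, also
when $M=0$.
\end{proof}

Join two independent copies $S,S'$ by the path $S_0,\dots,S_l$ of
Lemma~\ref{lem:slice}(iii). By Claim~\ref{clm:slice}(ii), with probability
$1-o(1)$ every set on the path has
\[
 \ell^2=o(mD),\qquad Q=-pqD+o(D),\qquad X+Y=-D+o(D).
\]
Step $i$ changes $Z_3$ by $\partial_{v_i}Z_3(S_i)-\partial_{u_i}Z_3(S_{i-1})$.
Given $l$, this step is a uniform exchange applied to a uniform set. So the
expected sum of the fourth powers of these changes is
$O(\sum_{v\in W}\E(\partial_vZ_3)^4)=o(D^4)$. With probability $1-o(1)$, all of
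them are $o(D)$. Degrees in $W$ differ by at most $(1-\eta/2)D$, and
\[
 X=\ell+\frac{\ell^2}{3pm}+\frac Qp+\frac{Z_3}{p^2}.
\]
Hence every step changes $X$ by at most $(1-\eta/2+o(1))D$.

By Lemma~\ref{lem:hyp}, some such path also has
$X(S)\le\E X-c\sqrt{\Var X}$ and $X(S')\ge\E X$. Take its first set $S_i$ with
$X\ge-(1-\eta/4)D$. This set has $Y\le-\eta D/4+o(D)$. If $i>0$, it also has
$X\le-\eta D/4+o(D)$. If $i=0$, then Claim~\ref{clm:dev} applies. In either case
$S_i$ is good, a contradiction.
\end{proof}

\subsection{Placing the vertices of small degree}

\begin{theorem}\label{thm:small}
If $r=3$ and $\Delta=o(m)$, then $H$ has a judicious set for large $m$.
\end{theorem}

\begin{proof}[\bf Proof.]
Otherwise, pass to a subsequence without judicious sets. Then $m^{1/3}=o(D)$ by
Lemma~\ref{lem:regular}. Let $\eta=\min\{p,q\}^2/9$, and let $K$ be a maximal set
with $\vol(K)\le3\eta D$. Primes will refer to $H'=H-K$. We have $m'\sim m$,
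$D'\sim D$ and $m-m'\ge\vol(K)/3$.

We claim that $H'$ has a bipartition with $X'+Y'\le-4D'/5$ whose parts span at
most $\psi(p\mu)$ and $\psi(q\mu)$ edges. If $\vol(K)<\eta D$, then by maximality
all degrees in $H'$ exceed $3\eta D-2\vol(K)\ge\eta D'/2$. So
Lemma~\ref{lem:core} applies, and $\mu'\le\mu$. If $\vol(K)\ge\eta D$, apply
Lemma~\ref{lem:balance} to $H'$ with $\theta=(1+\eta^2)D'$. It gives the bound on
$X'+Y'$, as well as $X',Y'\le\eta^2D/2+o(D)$. Measuring against $m$ instead of
$m'$ lowers both values by at least $\min\{p,q\}\eta D/3\ge\eta^2D$. So
\eqref{eq:target} holds, and the claim follows.

One of $X',Y'$ is at most $-2D'/5$. Adding $K$ to the corresponding part raises
its value by at most $D/3$. The result is a judicious bipartition of $H$, a
contradiction.
\end{proof}

\section{Hypergraphs with large uniformity}\label{sec:r}
In this section we construct a random set that never spans more than $p^rm$ edges
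and misses each edge with probability at most $q^r$.

\begin{theorem}\label{thm:r}
Let $r\ge25$ and $p\in[1/3,2/5]\cup\{2/7,1/2\}$. Every $r$-graph has a set $S$
with $e(S)\le p^rm$ and $e(\bar S)\le q^rm$.
\end{theorem}

\subsection{The random set}
Put $F(U)=e(U)/(p^rm)$ and $\phi(U)=(1-F(U))_+$. Call $U$ \emph{feasible} if
$F(U)\le1$. The differences $F_u=F(U)-F(U-u)$, for $u\in U$, add up to $rF(U)$.
If $U$ is infeasible, then $\phi(U-u)\le F_u/F(U)$, so
$\sum_{u\in U}\phi(U-u)\le r$.

Order $V$ randomly, and let $U^*$ be the first infeasible set $U_t$. Mark at most
one vertex of $U^*$, marking $u$ with probability $\phi(U^*-u)/r$. If $u$ is
marked, choose $z$ uniformly in $(0,\phi(U^*-u))$. Call $U_t$ \emph{live} if it is
feasible, or if some $u$ is marked and $\phi(U_t-u)>z$. Put
\[
 \rho=p/q\le1,\qquad t^*=1-q(1-\rho)^{1/r}.
\]
Let $U$ be the last live set $U_t$ with $t\le t^*$. Let $S=U$ if $U$ is feasible,
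and $S=U-u$ otherwise. Then $S$ is always feasible.

Given the ordering, an initial segment $N$ is live with probability
\begin{equation}\label{eq:a}
 a(N)=\phi(N)+\frac1r\sum_{u\in N}\bigl(\phi(N-u)-\phi(N)\bigr).
\end{equation}
Indeed, the right side is $1$ for feasible $N$. For infeasible $N$ we have
$\phi(N)=0$, and $\phi(N-u)=0$ unless $u\in U^*$. The live sets form an initial
part of the chain, so $a$ is decreasing under inclusion.

\begin{lemma}\label{lem:miss}
Let $f$ be an edge, and let $\delta m$ edges meet $f$ in exactly one vertex. Then
$\PP(S\cap f=\varnothing)\le q^r\bigl(1-\delta(\rho-J)\bigr)$, where
\[
 J=(pq)^{-r}\Bigl(\frac1r\max_{0\le t\le t^*}t^r\bt^{\,r-1}
 +\int_0^{t^*}(t\bt)^{r-1}dt\Bigr).
\]
\end{lemma}

\begin{proof}[\bf Proof.]
For $v\in f$, let $\delta_vm$ edges meet $f$ exactly in $v$. Put
$N_t=U_t\setminus f$ and
\begin{align*}
 \Psi(t)&=1-\E\phi(N_t),& \Psi_v(t)&=\E[\phi(N_t)-\phi(N_t+v)],\\
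 G(t)&=1-\E a(N_t),& G_v(t)&=\E[a(N_t)-a(N_t+v)]\ge0 .
\end{align*}
Counting edges gives $0\le\Psi\le(1-\delta)(t/p)^r$ and
$0\le\Psi_v\le\delta_vp^{-r}t^{r-1}$. Every set function $g$ satisfies
$t\frac d{dt}\E g(N_t)=\E\sum_{u\in N_t}(g(N_t)-g(N_t-u))$. So \eqref{eq:a} gives
\[
 G=\Psi-\frac tr\Psi'=-\frac{t^{r+1}}r\Bigl(\frac\Psi{t^r}\Bigr)',\qquad
 G_v=\frac{r-1}r\Psi_v-\frac tr\Psi_v'
 =-\frac{t^r}r\Bigl(\frac{\Psi_v}{t^{r-1}}\Bigr)'.
\]
The function $G$ is nondecreasing, $G(0)=0$ and $G(1)\le\Psi(1)$. Let
$\tau\in(0,1]\cup\{\infty\}$ have distribution function $G$ on $[0,1]$.
Integrating, we obtain
\begin{equation}\label{eq:moments}
 \E\tau^{-r}=G(1)+\int_0^1\frac{rG}{t^{r+1}}\,dt\le\frac{1-\delta}{p^r},
 \qquad \int_0^1\frac{rG_v}{t^r}\,dt\le\frac{\delta_v}{p^r}.
\end{equation}

If $S$ misses $f$, then either $U$ misses $f$, or $U^*$ appears by time $t^*$ and
meets $f$ exactly in its marked vertex. Conditioning on the first vertex of $f$
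gives
\begin{align*}
 \PP(U\cap f=\varnothing)
 &=(1-t^*)^r+\sum_{v\in f}\int_0^{t^*}\bt^{\,r-1}(G+G_v)\,dt\\
 &=\E\bigl(1-\min\{\tau,t^*\}\bigr)^r
 +\sum_{v\in f}\int_0^{t^*}\bt^{\,r-1}G_v\,dt .
\end{align*}
By convexity,
\begin{equation}\label{eq:tangent}
 \bt/q=1+\rho(1-t/p)\le(p/t)^\rho .
\end{equation}
As $\rho\le1$, it follows that $\bt^r\le q^r(1-\rho+\rho(p/t)^r)$. Also
$(1-t^*)^r=q^r(1-\rho)$. Hence \eqref{eq:moments} yields
\[
 \PP(U\cap f=\varnothing)\le q^r(1-\rho\delta)
 +\frac\delta{rp^r}\max_{0\le t\le t^*}t^r\bt^{\,r-1}.
\]

For the second event, fix $v\in f$. Let $U^v$ be the first infeasible set, if
there is one, when $f-v$ is left out of the ordering. Let $\tau_v$ be its time.
The event occurs with $v$ marked with probability
\[
 \frac1r\,\E\bigl[(1-\tau_v)^{r-1}\phi(U^v-v);\ v\in U^v,\ \tau_v\le t^*\bigr].
\]
Here $p^rm\,\phi(U^v-v)$ is at most the number of edges $e\subseteq U^v$ through
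$v$. Each of them has $e\cap f=\{v\}$ and $t_e:=\max_{u\in e}t_u\le\tau_v$. Since
$t_e$ has density $rt^{r-1}$, the probability is at most
$\delta_vp^{-r}\int_0^{t^*}(t\bt)^{r-1}dt$. Summing over $v$ completes the proof.
\end{proof}

\subsection{Estimating the error}

\begin{proof}[\bf Proof of Theorem~\ref{thm:r}.]
It suffices to show that $J\le\rho$, since then $\E e(\bar S)\le q^rm$. For
$p=1/2$,
\[
 J\le\frac4r+2\int_{-1}^1(1-x^2)^{r-1}dx\le\frac4r+2\sqrt{\frac\pi{r-1}}<1 .
\]
Otherwise $\rho\in\{2/5\}\cup[1/2,2/3]$, and
$1-t^*\ge y:=(1-\rho)^{1/25}/(1+\rho)>1/2$. On $[0,t^*]$, the function
$t^r\bt^{\,r-1}$ increases and $((t\bt)^r)'\ge r(2y-1)(t\bt)^{r-1}$. By
\eqref{eq:tangent}, $(t\bt/(pq))^r\le(1-\rho)^{1-1/\rho}$ at $t=t^*$. Therefore
\[
 \frac J\rho\le\frac{A_1(\rho)A_2(\rho)}{25},\qquad
 A_1=\frac{(1-\rho)^{1-1/\rho}}\rho,\qquad A_2=\frac1y+\frac1{2y-1}.
\]
The function $A_2$ increases with $\rho$. The function $A_1$ decreases, because
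$\log(\rho A_1)=\log(1+x)/x$ for $x=\rho/(1-\rho)$. They have the following upper
bounds.
\[
\begin{array}{cccccc}
\toprule
\rho&2/5&1/2&0.57&0.63&2/3\\
\midrule
A_1&5.38&4&3.32&2.85&2.60\\
A_2&3.94&4.92&5.95&7.28&8.49\\
\bottomrule
\end{array}
\]
The products $5.38\cdot3.94$, $4\cdot5.95$, $3.32\cdot7.28$ and $2.85\cdot8.49$
are all less than $25$. They cover $\rho=2/5$ and the three subintervals of
$[1/2,2/3]$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}.]
For fixed $p$, every $3$-graph with sufficiently many edges has a judicious set.
Indeed, a sequence of counterexamples would have a subsequence with
$\Delta\ge\eps m$ or with $\Delta=o(m)$, contrary to Theorem~\ref{thm:large} or
Theorem~\ref{thm:small}.

We use induction on $k$, the case $k=1$ being trivial. Let $V_1$ be judicious for
$p=1/k$. Then $e(V_1)\le\psi(\mu/k)$, and $H-V_1$ has $m'\le\psi((k-1)\mu/k)$
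edges. If $m'\le\psi(\mu/k)$, we are done. Otherwise $m'$ is large, and
\[
 g_{k-1}(H-V_1)\le\psi\Bigl(\frac{\mu(m')}{k-1}\Bigr)\le\psi(\mu/k).
\]
For the complete $3$-graph on $ks+1$ vertices we have $\mu=ks$. Some part has at
least $s+1$ vertices, and so spans at least $\binom{s+1}3=\psi(s)$ edges.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main2}.]
Again we use induction on $k$. For (i) and (iii), take $p=1/k$. There is a set
$V_1$ with $e(V_1)\le m/k^r$ and $e(\bar V_1)\le(k-1)^rm/k^r$. This follows from
Corollary~\ref{cor:small}, together with Theorem~\ref{thm:large} in case (i). If
$e(\bar V_1)\le m/k^r$, we are done. Otherwise $H-V_1$ has many edges in case (i),
and has maximum degree at most $\eps k^re(\bar V_1)$ in case (iii). So the
induction hypothesis applies to it.

For (ii), let $j=k/2$ for even $k$, let $j=2$ for $k=7$, and let
$j=\lceil k/3\rceil$ for all other odd $k\ge3$. Theorem~\ref{thm:r} applies with
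$p=j/k$. By induction, we can split $S$ into $j$ parts and $\bar S$ into $k-j$
parts, each spanning at most $m/k^r$ edges.
\end{proof}

\end{document}
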